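\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\Cb{\mathbb{C}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\mf{\mathfrak{m}}
\newcommand\nf{\mathfrak{n}}
\newcommand\rf{\mathfrak{r}}
\newcommand\Lf{\mathfrak{L}}
\newcommand\oc{\omega^\circ}
\newcommand\Vc{V^\circ}

\begin{document}

\thispagestyle{empty}
\begin{center}\LARGE
Shifting vertex operator algebras\\ to CFT type
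\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Adding the derivative of a Heisenberg field to the conformal vector of a vertex operator algebra introduces a background charge. This can create negative weights, enlarge the weight zero space and destroy self-duality. In 2004, Dong and Mason asked whether every simple rational vertex operator algebra arises in this way from one of CFT type.

We show that the answer is no, and we prove a corrected statement which does not need rationality. Every simple vertex operator algebra which is self-dual or $C_2$-cofinite has a second conformal vector for which it is self-dual and of CFT type, with weights in $\frac12\Zb$. The two conformal vectors differ by the derivative of a Heisenberg field and by the second derivative of a field of weight zero. Two regular examples show that neither the half-integer weights nor the second derivative can be avoided.

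As applications, we identify the contragredient of the vacuum module as a spectral flow, and we answer a question of Mason and Yamskulna.
\end{abstract}

\tableofcontents

\section{Introduction}

Much of the theory of vertex operator algebras (VOAs) is developed under two assumptions: that $V = \bigoplus_{n\in\Zb}V_n$ is of CFT type, i.e.\ $V_n=0$ for $n<0$ and $V_0=\Cb\one$, and that $V$ is self-dual. Dong and Mason showed in \cite{DM-shift} that both can fail even if $V$ is simple and regular. The present paper determines where such failures come from.

\medskip

The examples of \cite{DM-shift} are obtained by \emph{shifting}. Let $T$ be the translation operator, and write $a_{(n)}$ for the modes of $a\in V$. Call $h$ a \emph{Heisenberg vector} if $h_{(1)}h\in\Cb\one$ and $h_{(n)}h=0$ for all other $n\ge0$. One starts from a VOA of CFT type and a primary Heisenberg vector $h$ of weight one, and replaces
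\be
\omega ~\longmapsto~ \omega+Th \quad , \qquad L_0 ~\longmapsto~ L_0-h_{(0)} \ .
\ee
The vertex algebra is unchanged, but the new VOA may have
\begin{enumerate}
\item non-zero vectors of negative weight,
\item a weight zero space of dimension larger than one,
\item a contragredient module $V'$ which is not isomorphic to $V$.
\end{enumerate}
The paper \cite{DM-shift} ends by asking for a converse.

\medskip\noindent
{\bf Question} (Dong--Mason){\bf .} Let $(V,\omega)$ be a simple rational VOA. Is there a primary Heisenberg vector $h\in V_1$, with $h_{(0)}$ semisimple with real eigenvalues, such that $(V,\omega-Th)$ is of CFT type?

\medskip

The answer is no, even if one does not require $h$ to be primary (Propositions~\ref{prop:urod} and~\ref{prop:E7}).

\begin{theorem}\label{thm:intro-no}
There are simple regular VOAs $(U,\omega_U)$ and $(W,\omega_W)$ such that
\begin{enumerate}
\item there is no Heisenberg vector $h\in U_1$ for which $\omega_U-Th$ is a conformal vector with weight zero space $\Cb\one$;
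\item no conformal vector at all makes the vertex algebra $W$ a $\Zb$-graded VOA of CFT type.
\end{enumerate}
\end{theorem}

The main result is that these examples display all that can go wrong. We say that a conformal vector $\oc$ is of \emph{strong CFT type} if its weight spaces $\Vc_\Delta$ are finite-dimensional and
\be\label{eq:strong}
V=\Vc_0\oplus\Vc_1\oplus\Vc_{3/2}\oplus\Vc_2\oplus\Vc_{5/2}\oplus\cdots \quad , \qquad \Vc_0=\Cb\one \quad , \qquad L_1^\circ\,\Vc_1=0 \ .
\ee
The last condition is Li's criterion for self-duality \cite{Li-form}. For integer weights, this is the notion used in \cite{DM-eff}. We prove (Theorem~\ref{thm:shift} and Proposition~\ref{prop:vanish}):

\begin{theorem}\label{thm:intro-main}
Let $(V,\omega)$ be a simple VOA which is self-dual, or $C_2$-cofinite, or quasi-lisse. Then there are $\oc\in V_2$, $h\in V_1$ and $u\in V_0$ with
\be\label{eq:main}
\omega=\oc+Th+T^2u \ ,
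\ee
such that $\oc$ is a conformal vector of strong CFT type, $h$ is a Heisenberg vector in $\Vc_1$, and $h_{(0)}$ is semisimple with eigenvalues in $\frac12\Zb$. In particular, $L_0=L_0^\circ-h_{(0)}$.
\end{theorem}

Here $V$ may have negative weights, and in the self-dual case no finiteness condition beyond the axioms of a VOA is imposed. For $C_2$-cofinite $V$, the vector $\oc$ is unique up to an automorphism of the vertex algebra (Proposition~\ref{prop:unique}).

Regular VOAs are $C_2$-cofinite \cite{Li-reg}, so Theorem~\ref{thm:intro-main} covers all simple regular VOAs. It does not cover a rational VOA which is neither self-dual nor quasi-lisse. No such VOA is known, and it is a standard conjecture that rationality implies $C_2$-cofiniteness.

\medskip

A related picture appears in Runkel's work on string-nets for non-spherical pivotal categories \cite{Ru}. There, a deformation of the stress tensor is modelled by a change of pivotal structure. The change shows up as a background charge which has to be compensated on the sphere, but which the torus does not see. We go in the opposite direction, to find an unknown shift from its background charge.

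Every simple VOA turns out to have a canonical functional $\eps$, which plays the role of the compensating insertion at infinity. The background charge is the linear form $\chi=\eps\circ L_1$ on $V_1$. Self-duality, or else the one-point functions on the torus, force $\chi$ to be given by pairing with a current. After subtracting the derivative of this current from $\omega$, the two-point functions on the sphere are M\"obius covariant. Their behaviour at infinity then makes the new weights positive. All of this takes place inside $V$, and no tensor categories enter the proofs.

\medskip

The first application identifies the module that carries the background charge. Write $\sigma^x$ for spectral flow by a Heisenberg vector $x$ (Proposition~\ref{prop:dual}).

\begin{proposition}
In the situation of Theorem~\ref{thm:intro-main} one has $V'\cong\sigma^{2h}V$.
\end{proposition}

The second application concerns simple self-dual VOAs without negative weights. Then $V_0$ is a local Frobenius algebra, with socle $\Cb t$, say. Mason and Yamskulna defined a bilinear form on $V_1$, and asked whether its radical is always the kernel of $t_{(-1)}$ \cite[Sec.\,4]{MY}. They proved this for shifts of self-dual VOAs of CFT type. We obtain (Proposition~\ref{prop:MY}):

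\begin{proposition}
For every simple self-dual VOA without negative weights, the radical of the Mason--Yamskulna form is the kernel of $t_{(-1)}$ on $V_1$. Moreover, $V_0$ is a graded algebra with Poincar\'e duality.
\end{proposition}

\medskip

Several ingredients have precursors in the literature:

For simple VOAs without negative weights, $V_0$ is local by \cite{DM-local}, and $\eps$ is the quotient map to its residue field. In the self-dual case, the pairing we use on $V_1$ is then that of \cite{MY}.

Torus one-point functions were used in \cite{DM-eff} to exclude a nilpotent radical in $V_1$ for regular VOAs of strong CFT type. The argument in the appendix is in that spirit, and it uses the finiteness argument of \cite{Zhu,DLM-mod,AK}. Improving a stress tensor by derivatives to restore conformal invariance is a familiar device in physics, see e.g.\ \cite{Po}.

Moriwaki \cite{Mo} proved that $\Zb$-graded conformal vectors of strong CFT type on a simple vertex algebra are conjugate. Proposition~\ref{prop:unique} is a variant of this with half-integer weights. The new point in Theorem~\ref{thm:intro-main} is existence.

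The algebras in Theorem~\ref{thm:intro-no} are known: $U$ is the Urod algebra of \cite{BFL}, and $W$ is a shift of a minimal W-algebra studied in \cite{Ka}. I am not aware of earlier work relating them to the question of Dong and Mason.

Recent results on $C_2$-cofinite VOAs which need not be of CFT type concern their representation theory. McRae \cite{McR} proves modularity of the module category for simple self-dual $V$ without negative weights. Wang and Yang \cite{WY} characterise rationality by modular invariance, assuming neither self-duality nor non-negative weights.

\medskip

Section~\ref{sec:voa} collects the facts about VOAs that are used later. Section~\ref{sec:charge} defines the background charge, and Section~\ref{sec:remove} shows how to remove it. The two examples are treated in Section~\ref{sec:examples}, and the two applications in Sections~\ref{sec:dual} and~\ref{sec:weightzero}. The computation on the torus is carried out in the appendix.

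\bigskip\noindent
{\bf Convention:} The ground field is $\Cb$. A conformal vector is a Virasoro element $\omega$ with $\omega_{(0)}=T$ and $\omega_{(1)}$ diagonalisable. A VOA is $\Zb$-graded by $L_0=\omega_{(1)}$, with $\dim V_n<\infty$ for all $n$, and with $V_n=0$ for $n$ less than some $m_0\in\Zb$.

\section{Vertex operator algebras}\label{sec:voa}

Let $V$ be a VOA. We write $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$ and $L_n=\omega_{(n+1)}$. For $a\in V_m$, the mode $o(a)=a_{(m-1)}$ preserves weights, and we extend $o$ linearly. We will use $(Ta)_{(n)}=[T,a_{(n)}]=-n\,a_{(n-1)}$, as well as the commutator, skew-symmetry and iterate formulas \cite[Sec.\,3.1]{LL}:
\begin{align}
[a_{(m)},b_{(n)}]&=\sum_{j\ge0}\tbinom mj\,(a_{(j)}b)_{(m+n-j)} \ , \label{eq:comm}\\
a_{(n)}b&=\sum_{j\ge0}\tfrac{(-1)^{n+j+1}}{j!}\,T^j\,b_{(n+j)}a \ , \label{eq:skew}\\
(a_{(m)}b)_{(n)}&=\sum_{j\ge0}(-1)^j\tbinom mj\big(a_{(m-j)}b_{(n+j)}-(-1)^m\,b_{(m+n-j)}a_{(j)}\big) \ . \label{eq:iter}
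\end{align}
The submodule generated by a vector $b$ is spanned by the vectors $a_{(n)}b$ \cite[Prop.\,4.5.6]{LL}. Hence, if $V$ is simple,
\be\label{eq:simple}
\mathrm{span}\{\,a_{(n)}b \mid a\in V,\,n\in\Zb\,\}=V \qquad\text{for all } b\neq0 \ .
\ee
One calls $V$ \emph{regular} if every weak module is a direct sum of simple ordinary modules \cite{DLM-reg}. This implies that $V$ is rational.

For $x\in V_1$, the operator $x_{(0)}$ preserves weights and is a derivation of all products. Its generalised eigenspaces $V^\mu=\bigoplus_mV^\mu_m$, $\mu\in\Cb$, therefore satisfy $(V^\mu)_{(n)}V^\nu\subset V^{\mu+\nu}$. We refer to $\mu$ as the \emph{charge} with respect to $x$, and write $a^\mu$ for the component of $a$ in $V^\mu$. Then $(a^\mu)_{(n)}$ is the part of the operator $a_{(n)}$ which changes the charge by $\mu$.

The contragredient module $V'=\bigoplus_nV_n^*$ has the action \cite[Sec.\,5.2]{FHL}
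\be\label{eq:contra}
Y'(a,z)f=f\circ Y\big(e^{zL_1}(-z^{-2})^{L_0}a,\,z^{-1}\big) \ .
\ee
It is simple if $V$ is. For $x\in V_1$, formula \eqref{eq:contra} reads
\be\label{eq:contra-modes}
x'_{(n)}f=-\sum_{j\ge0}\tfrac1{j!}\,f\circ(L_1^jx)_{(-n-j)} \ ,
\ee
and one has $L'_nf=f\circ L_{-n}$. The VOA $V$ is \emph{self-dual} if $V'\cong V$ as modules.

\medskip

Let $C_2(V)$ be the span of all $a_{(-2)}b$. It contains $TV$ and all $a_{(n)}b$ with $n\le-2$. The quotient $R=V/C_2(V)=\bigoplus_nR_n$ is a Poisson algebra with product $a_{(-1)}b$ and bracket $a_{(0)}b$ \cite{Zhu}. One calls $V$ \emph{$C_2$-cofinite} if $\dim R<\infty$, and \emph{quasi-lisse} if $R$ is finitely generated and its spectrum has finitely many symplectic leaves. In both cases
\be\label{eq:finite}
\dim R/\{R,R\}<\infty \ ,
\ee
see \cite{AK} for the second one. This is all we will need.

For $p\in\Zb$, let $F^p$ be the span of the vectors $a^1_{(-1-n_1)}\cdots a^r_{(-1-n_r)}b$ with $r\ge1$, $n_i\ge0$ and $n_1+\dots+n_r\ge p$. This is a decreasing filtration by graded subspaces, and it is preserved by derivations.

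\begin{theorem}[Li \cite{Li-ab}]\label{thm:Li}
\begin{enumerate}
\item $F^0=V$, $F^1=C_2(V)$ and $(F^p)_{(n)}F^q\subset F^{p+q-n-1}$.
\item The product $a_{(-1)}b$ makes $\gr V=\bigoplus_{p\ge0}F^p/F^{p+1}$ a commutative associative algebra.
\item $\bigcap_pF^p=0$.
\end{enumerate}
\end{theorem}

Part 3 needs only that the grading is bounded below. It implies that $F^p\cap V_m=0$ for fixed $m$ and large $p$.

\section{The background charge}\label{sec:charge}

From now on, $V$ is a simple VOA.

\begin{lemma}\label{lem:local}
The finite-dimensional algebra $R_0$ is non-zero and local.
\end{lemma}

\begin{proof}
If $\one\in F^1$, then $F^p=\one_{(-1)}F^p\subset F^{p+1}$ for all $p$, and so $V=0$. Hence $R_0\neq0$.

Let $e\in R_0$ be an idempotent and let $x\in V_0$ be a lift. Suppose that $Tx\in F^p$, which is certainly true for $p=1$. Then
\be
y=3\,x_{(-1)}x-2\,x_{(-1)}x_{(-1)}x
\ee
is another lift of $e$. Since $T$ is a derivation, $Ty$ lies in $F^p$. Its class in $F^p/F^{p+1}$ is $6(e-e^2)=0$ times the class of $Tx$. Thus $Ty\in F^{p+1}$.

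After finitely many such steps we have a lift $x$ with $Tx=0$. Then $x_{(n)}=0$ for $n\neq-1$, and by \eqref{eq:comm} the operator $x_{(-1)}$ commutes with all modes. By Schur's lemma it is a scalar. Hence $x\in\Cb\one$ and $e\in\{0,1\}$.
\end{proof}

\begin{definition}
The \emph{vacuum at infinity} is the linear form $\eps:V\to\Cb$ which is zero on $V_n$ for $n\neq0$, and which on $V_0$ is the map to the residue field of $R_0$. We set $\mf=V_0\cap\ker\eps$.
\end{definition}

\begin{lemma}\label{lem:eps}
For all $a,b\in V$,
\be
\eps(a_{(n)}b)=0~~\text{for } n\le-2 \quad,\qquad \eps(a_{(-1)}b)=\eps(a)\,\eps(b) \quad,\qquad \eps(a_{(0)}b)=0 \ .
\ee
\end{lemma}

\begin{proof}
The first identity holds by construction. Elements of $R$ of negative weight are nilpotent, as the grading is bounded below. So $R_nR_{-n}$ lies in the maximal ideal of $R_0$ for $n\neq0$, and this gives the second identity.

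For the third, we may take $a,b$ homogeneous with weights adding up to $1$. One of the two has weight $\le0$, so its class in $R$ is a scalar plus a nilpotent element. The bracket with the other is a derivation of $R$, and in characteristic zero derivations preserve the nilradical. Hence the class of $a_{(0)}b$ is nilpotent.
\end{proof}

In particular $\eps\circ T=0$, and $\eps$ vanishes on vectors of non-zero charge with respect to any $x\in V_1$.

For $a\in V_m$ and $b\in V_n$ we write the two-point function on the sphere as
\be\label{eq:twopoint}
\eps\big(Y(a,z)b\big)=\langle a,b\rangle\,z^{-m-n} \quad,\qquad \langle a,b\rangle=\eps(a_{(m+n-1)}b) \ .
\ee
By \eqref{eq:skew} we have $\langle b,a\rangle=(-1)^{m+n}\langle a,b\rangle$. Together with \eqref{eq:simple} and $\eps(\one)=1$ this gives:
\be\label{eq:nondeg}
\text{for every homogeneous $a\neq0$ there is a homogeneous $b$ with } \langle a,b\rangle\neq0 \ .
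\ee
Suppose that $\eps\circ x_{(n)}=0$ for some $x\in V$ and $n\ge0$. Then \eqref{eq:comm} yields the Ward identity
\be\label{eq:ward}
\eps\big(Y(a,z)\,x_{(n)}b\big)+\sum_{j=0}^n\tbinom nj\,z^{n-j}\,\eps\big(Y(x_{(j)}a,z)\,b\big)=0 \ .
\ee

\begin{definition}
The \emph{background charge} of $V$ is the linear form
\be
\chi:V_1\to\Cb \quad,\qquad \chi(x)=\eps(L_1x) \ .
\ee
A \emph{null current} is an element of the radical $\rf$ of the symmetric form $\langle-,-\rangle$ on $V_1$.
\end{definition}

Null currents do occur, since the partner $b$ in \eqref{eq:nondeg} need not have the same weight as $a$. Set
\be
\nf=\rf\oplus\mf\oplus\bigoplus_{n<0}V_n \ .
\ee

\begin{lemma}\label{lem:nilp}
For all $x\in\nf$ and $m\in\Zb$, the operator $o(x)$ is nilpotent on $V_m$.
\end{lemma}

\begin{proof}
First let $x=J\in\rf$, and consider charges with respect to $J$. Let $K=J^0$ be the component of charge zero. Since $J_{(0)}$ preserves charges, $K_{(0)}=J_{(0)}$. For $v\in V_1$ we have $\langle K,v\rangle=\langle J,v^0\rangle=0$, and so $\eps\circ K_{(1)}=0$.

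Suppose $V^\mu\neq0$. Pick an eigenvector $a$ of $J_{(0)}$ in the lowest weight space of $V^\mu$. Then $K_{(1)}a=0$, as $K_{(1)}$ preserves the charge and lowers the weight. By \eqref{eq:nondeg} there is a homogeneous $b$ with $\langle a,b\rangle\neq0$, and we take one of minimal weight. Then $\langle a,K_{(1)}b\rangle=0$, and \eqref{eq:ward} for $K_{(1)}$ reduces to $\mu\,\langle a,b\rangle=0$. Thus $\mu=0$, i.e.\ $J_{(0)}$ is nilpotent on each $V_m$.

Now let $x=J+y+y'$ with $J\in\rf$, $y\in\mf$ and $y'\in\bigoplus_{n<0}V_n$. By Theorem~\ref{thm:Li}, $o(x)$ preserves the filtration $F^p$, and it suffices to prove nilpotency on the weight $m$ part of $\gr V$. On $\gr V$, the operator $o(y')$ is zero and $o(y)$ is multiplication by the class of $y$. The ideal $I\subset\gr V$ generated by the image of $\mf$ is nilpotent. It is stable under the derivation $J_{(0)}$, because $\eps\circ J_{(0)}=0$. On each quotient $I^j/I^{j+1}$, the operator $o(x)$ acts as $J_{(0)}$, and the claim follows.
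\end{proof}

We would like to write $\chi$ as the pairing with an element of $V_1$. This is possible iff $\chi(\rf)=0$. The next lemma is proved in Appendix~\ref{app:torus}, using one-point functions on the torus.

\begin{lemma}\label{lem:torus}
If \eqref{eq:finite} holds, then $\chi(\rf)=0$.
\end{lemma}

\begin{proposition}\label{prop:vanish}
If $V$ is self-dual, $C_2$-cofinite or quasi-lisse, then $\chi(\rf)=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:torus}, only the self-dual case remains. Let $J\in\rf$. Then $e^{L_1}J=\chi(J)\one+y$ with $y\in\nf$. By \eqref{eq:contra-modes}, $J'_{(0)}$ acts on $V_0^*$ as the transpose of $-\chi(J)-o(y)$. By Lemma~\ref{lem:nilp}, its only eigenvalue is $-\chi(J)$, while the only eigenvalue of $J_{(0)}$ on $V$ is $0$. So $V'\cong V$ implies $\chi(J)=0$.
\end{proof}

\begin{remark}
Some hypothesis is needed here. The twisted Heisenberg--Virasoro algebra at level zero (see e.g.\ \cite{Bi}) defines a VOA of CFT type with $V_1=\Cb J$, $J_{(1)}J=0$ and $L_1J=\one$. In its simple quotient, $J$ is a null current with $\chi(J)=1$.
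\end{remark}

\section{Removing the background charge}\label{sec:remove}

In this section we prove the following criterion. Together with Proposition~\ref{prop:vanish} it gives Theorem~\ref{thm:intro-main}.

\begin{theorem}\label{thm:shift}
Let $(V,\omega)$ be a simple VOA. There are $\oc$, $h$, $u$ with the properties listed in Theorem~\ref{thm:intro-main} if and only if $\chi(\rf)=0$.
\end{theorem}

Assume that $\chi(\rf)=0$, and choose $k\in V_1$ with $\chi=-2\langle k,-\rangle$. In other words,
\be\label{eq:k}
\eps\circ\big(L_1+2k_{(1)}\big)=0 \ .
\ee
Charges will now be taken with respect to $k$. There is no reason for $k$ to be a Heisenberg vector, and so we pass to the components of charge zero:
\be
h=k^0 \quad,\qquad \oc=\omega^0-Th \quad,\qquad D=\oc_{(1)} \quad,\qquad E=\oc_{(2)} \ .
\ee
The operators $k_{(0)}$, $T$ and $L_0$ preserve charges, and $E$ is the charge-preserving part of $L_1+2k_{(1)}$. As $\eps$ is supported in charge zero, we get
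\be\label{eq:DE}
h_{(0)}=k_{(0)} \quad,\qquad \oc_{(0)}=T \quad,\qquad D=L_0+h_{(0)} \quad,\qquad \eps\circ E=0 \ .
\ee

We call the vectors $a\in V_m^\mu$ \emph{bihomogeneous}, and we call $\Delta_a=m+\mu$ their \emph{new weight}. Let $\Vc_\Delta$ be the span of the vectors of new weight $\Delta\in\Cb$. Then
\be
(\Vc_\Delta)_{(n)}\Vc_{\Delta'}\subset\Vc_{\Delta+\Delta'-n-1} \quad,\qquad h\in\Vc_1 \quad,\qquad \oc\in\Vc_2 \ .
\ee
On $\Vc_\Delta$ we have $D=\Delta+N$, where $N$ is the nilpotent part of $h_{(0)}$. Note that $N$ commutes with $T$ and that $\eps\circ N=0$.

Let $a\in V_m^\mu$ and $b\in V_n^{-\mu}$, so that $\Delta_a+\Delta_b=m+n$. Using $Y(Ta,z)=\partial_zY(a,z)$, the Ward identity \eqref{eq:ward} for $E$ becomes
\be\label{eq:wardE}
(\Delta_a-\Delta_b)\,\langle a,b\rangle+2\,\langle Na,b\rangle+\langle Ea,b\rangle+\langle a,Eb\rangle=0 \ .
\ee

\subsubsection*{The new weights}

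\begin{lemma}\label{lem:partner}
Let $0\neq a\in V_m^\mu$ satisfy $Ea=0=Na$. Then:
\begin{enumerate}
\item $V^{-\mu}$ contains a non-zero vector of new weight $\Delta_a$.
\item $2\Delta_a\in\{0,2,3,4,\dots\}$, and if $\Delta_a=0$ then $\eps(a)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:nondeg} there is $b\in V_n^{-\mu}$ with $\langle a,b\rangle\neq0$. Take $n$ minimal, so that $\langle a,Eb\rangle=0$. Then \eqref{eq:wardE} gives $\Delta_b=\Delta_a$, which is Part 1. Furthermore, $2\Delta_a=m+n$ is an integer and $\eps(a_{(2\Delta_a-1)}b)\neq0$. Part 2 now follows from Lemma~\ref{lem:eps}.
\end{proof}

\begin{lemma}\label{lem:weights}
All new weights lie in $\{0,1,\frac32,2,\dots\}$ and all charges lie in $\frac12\Zb$. The spaces $\Vc_\Delta$ are finite-dimensional, $\Vc_0=\Cb\one$, and $E\,\Vc_1=0$.
\end{lemma}

\begin{proof}
Let $V^\mu\neq0$. Its lowest weight space is killed by $E$ and contains a vector $a\neq0$ with $Na=0$. By Lemma~\ref{lem:partner}, $\Delta_a\in\frac12\Zb_{\ge0}$. All new weights in $V^\mu$ lie in $\Delta_a+\Zb_{\ge0}$, and $\mu\in\Delta_a+\Zb$.

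By Part 1 of that lemma, both $\Delta_a-\mu$ and $\Delta_a+\mu$ are eigenvalues of $L_0$, so $|\mu|\le\Delta_a-m_0$. Hence only the finitely many $\mu\in\frac12\Zb$ with $|\mu|\le\Delta-m_0$ contribute to $\Vc_\Delta$, and this space is finite-dimensional.

As there are no negative new weights, $E$ kills $\Vc_{1/2}$ and $\Vc_0\cap\ker\eps$. Both spaces are $N$-stable and spanned by bihomogeneous vectors. If one of them were non-zero, it would contain a vector contradicting Part 2 of Lemma~\ref{lem:partner}. Thus $\Vc_{1/2}=0$ and $\Vc_0=\Cb\one$. Finally, $E\,\Vc_1\subset\Vc_0\cap\ker\eps=0$ by \eqref{eq:DE}.
\end{proof}

\subsubsection*{The new conformal vector}

\begin{lemma}\label{lem:vir}
$h$ is a Heisenberg vector, $h_{(0)}\oc=0$, and $\oc$ is a Virasoro element.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weights}, $h_{(1)}h\in\Cb\one$ and $h_{(n)}h=0$ for $n\ge2$. Then \eqref{eq:skew} gives $2h_{(0)}h=Th_{(1)}h=0$. So $h$ is a Heisenberg vector and $Dh=h$. By the same lemma, $\oc_{(n)}h=0$ for $n\ge2$, and hence
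\be
h_{(0)}\oc=-\oc_{(0)}h+T\oc_{(1)}h=-Th+Th=0 \ .
\ee
It follows that $\oc_{(1)}\oc=2\oc$. We also have $\oc_{(0)}\oc=T\oc$, $\oc_{(3)}\oc\in\Cb\one$ and $\oc_{(n)}\oc=0$ for $n\ge4$. Lastly, $2\oc_{(2)}\oc=T\oc_{(3)}\oc=0$ by \eqref{eq:skew}. These are the Virasoro relations.
\end{proof}

In particular, $E$ commutes with $h_{(0)}$, and therefore with $N$. So the spaces $Q_\Delta=\Vc_\Delta\cap\ker E$ are stable under $N$ and $D$.

\begin{lemma}\label{lem:N}
$V$ is spanned by the spaces $T^jQ_\Delta$, $j\ge0$, and $N=0$.
\end{lemma}

\begin{proof}
We have $\Vc_\Delta=Q_\Delta$ for $\Delta\le\frac32$. Let $\Delta\ge2$. By induction, and since $T\one=0$, the space $\Vc_{\Delta-1}$ is spanned by the $T^jQ_\delta$ with $\delta>0$ and $\delta+j=\Delta-1$. For $q\in Q_\delta$, the relations $[E,T]=2D$ and $[D,T]=T$ give
\be
E\,T^{j+1}q=(j+1)\,T^j\,(2D+j)\,q \ .
\ee
As $2D+j$ is invertible on $Q_\delta$, the operator $ET$ maps $\Vc_{\Delta-1}$ onto itself. Hence $\Vc_\Delta=Q_\Delta+T\Vc_{\Delta-1}$, proving the first claim.

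Now let $a,b\in\ker E$ be bihomogeneous with opposite charges. Then \eqref{eq:wardE} reads
\be\label{eq:wardQ}
(\Delta_a-\Delta_b)\,\langle a,b\rangle+2\,\langle Na,b\rangle=0 \ .
\ee
If $\Delta_a=\Delta_b$, this says that $\langle Na,b\rangle=0$. If $\Delta_a\neq\Delta_b$, we apply it to $Na,N^2a,\dots$ in place of $a$, and reach the same conclusion because $N$ is nilpotent. Since $\eps\circ T=0$, the number $\langle Na,T^jb\rangle$ is a multiple of $\langle Na,b\rangle$. By the first claim, $Na$ thus pairs to zero with all homogeneous vectors, and $Na=0$ by \eqref{eq:nondeg}. As $N$ commutes with $T$, we get $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Suppose $\chi(\rf)=0$. By Lemmas~\ref{lem:weights}--\ref{lem:N}, $\oc$ is a conformal vector of strong CFT type, and $h$ has the required properties. By construction,
\be
\omega=\oc+Th+\sum_{\mu\neq0}\omega^\mu \ .
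\ee
Let $y=\omega^\mu$ with $\mu\neq0$. Since $T$ and $L_0$ preserve charges, $y_{(0)}=0=y_{(1)}$. Applying \eqref{eq:skew} to $y_{(1)}h=0$ shows that $h_{(1)}y\in TV$. Applying it to $y_{(0)}h=0$ then shows that
\be
\mu\,y=h_{(0)}y~\in~Th_{(1)}y+T^2V=T^2V \ .
\ee
As $y\in V_2$, we have $y\in T^2V_0$. This proves \eqref{eq:main}.

Conversely, let $\oc,h,u$ be as in Theorem~\ref{thm:intro-main}. The projection onto $\Vc_0=\Cb\one$ induces an algebra homomorphism $R\to\Cb$, so it agrees with $\eps$ on $V_0$ by Lemma~\ref{lem:local}. It vanishes on the image of $L_1^\circ$. From $L_1=L_1^\circ-2h_{(1)}+2u_{(0)}$ and Lemma~\ref{lem:eps} we obtain
\be\label{eq:chi-h}
\chi=-2\,\langle h,-\rangle \ ,
\ee
and so $\chi(\rf)=0$.
\end{proof}

\subsubsection*{Uniqueness}

\begin{proposition}\label{prop:unique}
Let $V$ be simple and $C_2$-cofinite. Any two conformal vectors of strong CFT type on $V$ are related by an automorphism of the vertex algebra $V$.
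\end{proposition}

\begin{proof}
Let $\oc$ be any such vector, and let $Q_\delta=\Vc_\delta\cap\ker L_1^\circ$. The projection onto $\Cb\one$ induces a homomorphism $R\to\Cb$ whose kernel is nilpotent, as $\dim R<\infty$. It is therefore the only such homomorphism, and it equals $\eps$. In particular, $\eps\circ L_1^\circ=0$.

The computations in the proof of Lemma~\ref{lem:N} apply to the grading by $L_0^\circ$, with $N=0$. They show that $V$ is spanned by the $T^jQ_\delta$, and that for $q\in Q_\delta$, $q'\in Q_{\delta'}$ the function $\eps(Y(q,z)q')$ is zero unless $\delta=\delta'$. For $\delta=\delta'$ it is a multiple of $z^{-2\delta}$, and by \eqref{eq:simple} this defines a non-degenerate pairing on $Q_\delta$.

For $\delta\in\frac12\Zb_{>0}$ consider
\be
P^\delta=\big\{\,a\in V \,\big|\, \eps(Y(a,z)b)\in z^{-2\delta}\,\Cb[z^{-1}] \text{ for all } b\in V\,\big\} \ .
\ee
This subspace is graded by $L_0^\circ$, but its definition does not involve $\oc$. We have $Q_\delta\subset P^\delta$ and $\one\notin P^\delta$. Let $0\neq a\in P^\delta\cap\Vc_\gamma$, and write $a=\sum_{j<\gamma}T^jq_j$ with $q_j\in Q_{\gamma-j}$. If $q_j\neq0$, there is $q'\in Q_{\gamma-j}$ for which $\eps(Y(a,z)q')$ is a non-zero multiple of $z^{-2\gamma+j}$. Hence $\gamma\ge\delta$. It follows that for $\Delta>0$,
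\be
G^\Delta:=\bigoplus_{\gamma\ge\Delta}\Vc_\gamma=\sum_{\delta+j\ge\Delta}T^jP^\delta \ .
\ee
So this filtration does not depend on $\oc$.

Let $\tilde\omega$ be a second conformal vector of strong CFT type. For $v\in\Vc_\Delta$, let $g(v)$ be the unique vector of $\tilde\omega$-weight $\Delta$ which is congruent to $v$ modulo $G^{\Delta+1/2}$. Then $g$ is bijective and fixes $\one$. It respects all products, as both gradings do. After replacing $\oc$ by $g(\oc)$, we may assume that the two gradings agree.

Now $y=\tilde\omega-\oc\in\Vc_2$ satisfies $y_{(1)}=0$ and $y_{(2)}\Vc_1=0$. By \eqref{eq:skew}, $0=y_{(1)}\oc=2y-TL_1^\circ y$, so that $y=Tx$ with $x\in\Vc_1$. Then $x_{(1)}\Vc_1=0$, and non-degeneracy on $Q_1=\Vc_1$ gives $x=0$.
\end{proof}

\section{Examples: two regular vertex operator algebras}\label{sec:examples}

In this section we prove Theorem~\ref{thm:intro-no}. We use that lattice VOAs, Virasoro minimal models and their tensor products are regular \cite{DLM-reg}. We also use that for $\lambda$ in the dual lattice, $L_0-\lambda_{(0)}$ is bounded below and has finite-dimensional eigenspaces on each simple module of a lattice VOA \cite[Sec.\,3\,\&\,4]{DM-shift}.

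\subsubsection*{The second derivative is needed}

Let $U$ be the lattice vertex algebra of $\Zb\alpha$, $(\alpha,\alpha)=2$, and let $\oc$ be its usual conformal vector. Put $e=e^\alpha$ and
\be
\omega_s=\oc+\tfrac12T\alpha \quad,\qquad \omega_U=\omega_s+T^2e \ .
\ee
The pair $(U,\omega_U)$ is the Urod algebra of \cite{BFL}. To see that $\omega_U$ is a Virasoro element, note that $e$ is primary of weight zero for $\omega_s$, and that $e_{(n)}e=0$ for $n\ge0$. In terms of $[a_\lambda b]=\sum_{n\ge0}\frac{\lambda^n}{n!}a_{(n)}b$, the additional terms in $[\omega_U{}_\lambda\,\omega_U]$ are
\be
[\omega_s{}_\lambda\,T^2e]+[T^2e\,{}_\lambda\,\omega_s]=(T+\lambda)^2\,Te-\lambda^2\,Te=(T+2\lambda)\,T^2e \ ,
\ee
as required. The vectors $\omega_U$ and $\omega_s$ define the same $L_{-1}$ and $L_0$ on every weak module. So $(U,\omega_U)$ is a simple regular VOA. A vector with $j$ oscillator units in the sector $n\alpha$ has weight $n^2-n+j$, and thus
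\be
U_0=\Cb\one\oplus\Cb e \quad,\qquad U_1=\Cb\alpha\oplus\Cb\,Te \ .
\ee

\begin{proposition}\label{prop:urod}
There is no $x\in U_1$ with $x_{(0)}x=0$ such that $\omega_U-Tx$ is a conformal vector with weight zero space $\Cb\one$.
\end{proposition}

\begin{proof}
Write $x=a\,\alpha+b\,Te$ and $\tilde\omega=\omega_U-Tx$. Then $x_{(0)}x=2ab\,Te$ and $\tilde\omega_{(1)}=L_0+a\,\alpha_{(0)}$. If $a=0$, the weight zero space of $\tilde\omega$ is $U_0\neq\Cb\one$. If $a\neq0$, then $b=0$ and
\be
\tilde\omega_{(1)}\tilde\omega=2\,\tilde\omega+2a\,T^2e\neq2\,\tilde\omega \ ,
\ee
so that $\tilde\omega$ is not a Virasoro element.
\end{proof}

\subsubsection*{Half-integer weights are needed}

Let $\varpi$ be the minuscule weight of $E_7$. It has $(\varpi,\varpi)=\frac32$, and the dual of the root lattice is $E_7\cup(E_7+\varpi)$. Kawasetsu \cite{Ka} showed that the simple minimal W-algebra of $E_8$ at level $-5$ is $C_2$-cofinite, and that it is the $\Zb_2$-graded simple current extension
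\be
W=W^+\oplus W^- \quad,\qquad W^+=V_{E_7}\otimes L(-\tfrac35,0) \quad,\qquad W^-=V_{E_7+\varpi}\otimes L(-\tfrac35,\tfrac34) \ .
\ee
Here $L(-\frac35,0)$ is the $(3,5)$ Virasoro minimal model, and $W$ is an ordinary (not a super) vertex algebra. The conformal vector $\oc$ of $W^+$ is of strong CFT type on $W$. We have $W_1^\circ=\mathfrak e_7$, and the weights of $W^-$ lie in $\frac32+\Zb_{\ge0}$.

The eigenvalues of $\varpi_{(0)}$ lie in $\Zb$ on $W^+$ and in $\frac12+\Zb$ on $W^-$. Hence
\be
\omega_W=\oc+T\varpi
\ee
makes $W$ a simple $\Zb$-graded VOA.

\begin{proposition}\label{prop:E7}
$(W,\omega_W)$ is regular, and no conformal vector makes $W$ a $\Zb$-graded VOA of CFT type.
\end{proposition}

\begin{proof}
Regularity follows from the usual argument for simple currents without fixed points. A weak $W$-module is a sum of simple $W^+$-modules $X$. The $W$-submodule generated by $X$ is $X+W^-\!\cdot X$. Since $W$ is simple, the fields in $W^-$ annihilate no non-zero vector \cite[Prop.\,4.5.11]{LL}. So $W^-\!\cdot X$ is the simple module $W^-\boxtimes X$. It is not isomorphic to $X$, as it belongs to the other coset of $E_7$. Any non-zero $W$-submodule of $X\oplus W^-\!\cdot X$ thus contains one summand, and therefore both. Hence every weak $W$-module is a sum of simple modules, and these are ordinary modules for $\omega_W$.

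Suppose that $(W,\tilde\omega)$ is a VOA of CFT type. It is simple and $C_2$-cofinite, so Theorem~\ref{thm:intro-main} applies to it. By Proposition~\ref{prop:unique}, we may assume that the resulting conformal vector of strong CFT type is $\oc$. Then $\tilde L_0=L_0^\circ-h_{(0)}$ for some $h\in\mathfrak e_7$.

Since $\tilde L_0$ has integer eigenvalues on $W^-$, we have $h\neq0$. On $\mathfrak e_7$, the operator $h_{(0)}=\mathrm{ad}\,h$ is thus non-zero, traceless and diagonalisable with integer eigenvalues. So it has an eigenvalue $\ge1$. A corresponding eigenvector has $\tilde L_0$-weight $\le0$ and is not a multiple of $\one$, which is a contradiction.
\end{proof}

\section{Application: the contragredient module}\label{sec:dual}

Let $V$, $\oc$ and $h$ be as in Theorem~\ref{thm:intro-main}, and let $x$ be a multiple of $h$ such that $x_{(0)}$ has integer eigenvalues. For a weak module $M$, the \emph{spectral flow} $\sigma^xM$ is the space $M$ with the action
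\be
a~\longmapsto~Y_M\big(\Delta(x,z)a,z\big) \quad,\qquad \Delta(x,z)=z^{x_{(0)}}\exp\Big(-\sum_{n\ge1}\frac{x_{(n)}}n\,(-z)^{-n}\Big) \ .
\ee
By \cite{Li-flow} this is again a weak module, and $\sigma^{-x}$ is inverse to $\sigma^x$. The construction involves only the vertex algebra and the Heisenberg relations for $x$.

\begin{proposition}\label{prop:dual}
The contragredient of $V$ with respect to $\omega$ is $V'\cong\sigma^{2h}V$.
\end{proposition}

\begin{proof}
Regard $\eps$ as an element of $V'$. By \eqref{eq:chi-h}, $L'_{-1}\eps=\eps\circ L_1=-2\,\eps\circ h_{(1)}$. In formula \eqref{eq:contra-modes} for $h'_{(-1)}\eps$, the terms with $j\ge1$ vanish by Lemma~\ref{lem:eps}. (For $j=2$ one uses that $L_1^2h$ has weight $-1$.) Hence $h'_{(-1)}\eps=-\eps\circ h_{(1)}$, and
\be\label{eq:vac-like}
\big(L'_{-1}-2\,h'_{(-1)}\big)\,\eps=0 \ .
\ee
On any weak module, $L_{-1}=\oc_{(0)}$, since $\omega-\oc\in TV$. Moreover,
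\be
\Delta(x,z)\,\oc=\oc+z^{-1}x+\tfrac12z^{-2}\,x_{(1)}x \ .
\ee
So the operator in \eqref{eq:vac-like} is the action of $L_{-1}$ on $\sigma^{-2h}V'$. A vector $w$ of a weak module with $L_{-1}w=0$ defines a module map $a\mapsto a_{(-1)}w$ from $V$, see \cite{Li-form} and \cite[Sec.\,4.7]{LL}. We obtain a non-zero map $V\to\sigma^{-2h}V'$ between simple modules, which is an isomorphism.
\end{proof}

\begin{remark}
The module $V'$ is the only simple module with a non-zero one-point block on the sphere. If $h_{(0)}$ has integer eigenvalues, then $V'$ is obtained by applying $\sigma^h$ twice. This matches \cite[Sec.\,7]{Ru}, where the insertion needed on the sphere is the square of the invertible object that deforms the pivotal structure. If half-integer eigenvalues occur, as they do for $W$, then the flow by $h$ produces a twisted module, and only the flow by $2h$ is untwisted.
\end{remark}

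\section{Application: the weight zero algebra}\label{sec:weightzero}

Let $V$ be simple and self-dual, with $V_n=0$ for $n<0$, and let $(-,-)$ be the invariant bilinear form given by an isomorphism $V\cong V'$. Then $V_0=R_0$ is a commutative local algebra, and $(-,-)$ makes it a Frobenius algebra. Its socle is spanned by the vector $t\in V_0$ with $(t,-)=\eps$. The bilinear form on $V_1$ introduced in \cite[Sec.\,4]{MY} is $(t,x_{(1)}y)=\langle x,y\rangle$, so its radical is $\rf$.

Choose $h$ as in Theorem~\ref{thm:intro-main} and put $\nu=2\langle h,h\rangle$.

\begin{proposition}\label{prop:MY}
\begin{enumerate}
\item The eigenspaces $V_0^\mu$ of $h_{(0)}$ grade the algebra $V_0$ by $\frac12\Zb_{\ge0}$. One has $V_0^0=\Cb\one$ and $V_0^\nu=\Cb t$, and the product $V_0^\mu\times V_0^{\nu-\mu}\to\Cb t$ is a perfect pairing for all $\mu$.
\item $\rf=\{\,x\in V_1\mid t_{(-1)}x=0\,\}$.
\end{enumerate}
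\end{proposition}

\begin{proof}
The isomorphism $V\cong V'$ sends $t$ to $\eps$. From \eqref{eq:contra-modes} and Lemma~\ref{lem:eps} we get, for $x,y\in V_1$,
\be\label{eq:t}
x_{(0)}t=-\chi(x)\,t \quad,\qquad (x_{(-1)}t,y)=-\langle x,y\rangle \quad,\qquad (Tt,y)=\chi(y) \ .
\ee
With \eqref{eq:chi-h}, the first identity gives $h_{(0)}t=\nu\,t$. On $V_0$ we have $h_{(0)}=L_0^\circ$. Hence the eigenvalues lie in $\frac12\Zb_{\ge0}$, we have $V_0^0=\Cb\one$, and $\nu\neq\frac12$.

The top non-zero degree of $V_0$ lies in the socle, so it is $V_0^\nu=\Cb t$. Every non-zero ideal of $V_0$ contains $t$, so every non-zero element of $V_0^\mu$ has a multiple equal to $t$. This proves Part 1.

By \eqref{eq:skew}, $t_{(-1)}x=x_{(-1)}t-Tx_{(0)}t$. Inserting \eqref{eq:t} and \eqref{eq:chi-h} results in
\be
(t_{(-1)}x,y)=-\langle x,y\rangle+\chi(x)\chi(y)=-\big\langle\,x-4\langle x,h\rangle\,h\,,\,y\,\big\rangle \ .
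\ee
Thus $t_{(-1)}x=0$ iff $x-4\langle x,h\rangle h\in\rf$. This condition holds for $x\in\rf$. Conversely, if it holds, pairing with $h$ gives $(1-2\nu)\langle x,h\rangle=0$. As $\nu\neq\frac12$, we find $\langle x,h\rangle=0$, and so $x\in\rf$.
\end{proof}

\appendix

\section{Appendix: Proof of Lemma~\ref{lem:torus}}\label{app:torus}

We first recall Zhu's recursion, see \cite[Sec.\,4]{Zhu}, and \cite{DLM-mod} for the normalisation used here and for VOAs with negative weights. The square bracket modes are defined by
\be
\sum_na[n]\,z^{-n-1}=Y(e^{zL_0}a,\,e^z-1) \ .
\ee
For homogeneous $a$, the operator $a[n]$ is $a_{(n)}$ plus a locally finite linear combination of the $a_{(m)}$ with $m>n$. These modes define a second vertex algebra structure on $V$, which is graded by
\be
L[0]=L_0+\sum_{n\ge1}\frac{(-1)^{n-1}}{n(n+1)}\,L_n \ .
\ee
For $v\in V_n$ there is a unique $\tilde v\in v+\bigoplus_{j<n}V_j$ with $L[0]\tilde v=n\tilde v$. Comparing leading terms shows that $\widetilde{a_{(n)}b}=\tilde a[n]\tilde b$. Define
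\be
Z(v)=\sum_m\tr_{V_m}\!\big(o(\tilde v)\big)\,q^m~\in~\Cb(\!(q)\!) \ .
\ee
The recursion consists of the following identities of formal series, which hold for every VOA:
\be\label{eq:zhu}
Z(a_{(0)}b)=0 \quad,\qquad Z(a_{(-2)}b)=-\sum_{l\ge2}(2l-1)\,E_{2l}(q)\,Z(a_{(2l-2)}b) \ .
\ee
Here $E_{2l}$ is a suitably normalised Eisenstein series of weight $2l$.

\subsubsection*{Fields generated by $\nf$ have trace zero:}

The space $\nf$ is closed under the products $x_{(j)}y$ with $j\ge0$. Indeed, for homogeneous $x,y\in\nf$ such a product has weight at most one. Weight one occurs only for $x,y\in\rf$ and $j=0$, and then $\langle x_{(0)}y,v\rangle=-\langle y,x_{(0)}v\rangle=0$ for all $v\in V_1$. Weight zero occurs only for $j=0$, or for $j=1$ and $x,y\in\rf$. In both cases $\eps(x_{(j)}y)=0$.

By \eqref{eq:comm}, the modes of elements of $\nf$ therefore span a Lie algebra $\Lf=\Lf^+\oplus\Lf^0\oplus\Lf^-$ of operators on $V$. The three summands raise, preserve and lower the weight, and $\Lf^0=o(\nf)$.

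Let $X$ be a non-empty product of homogeneous elements of $\Lf$, of total degree zero. We claim that
\be\label{eq:trace-zero}
\tr_{M_m}(X)=0
\ee
for every graded subquotient $M$ of the $\Lf$-module $V$. We use induction on the dimension of $\bigoplus_{j\le m}M_j$, the case of dimension zero being trivial. By Lemma~\ref{lem:nilp} and Engel's theorem, the lowest weight space of $M$ contains a vector $w\neq0$ which is killed by $\Lf^0$. It is also killed by $\Lf^-$. Let $B=U(\Lf)w$ and $A=\Lf B$. By the Poincar\'e--Birkhoff--Witt theorem, $A=\Lf^+U(\Lf^+)w$, and so $B=\Cb w\oplus A$. Now $X$ acts as zero on $B/A$, and the induction hypothesis applies to $A$ and to $M/B$. This proves \eqref{eq:trace-zero}.

Let $v\in\Lf\,U(\Lf)\one$. By \eqref{eq:iter} and induction on the number of modes in $v$, the restriction of any mode of $v$ to $V_m$ is a finite linear combination of non-empty products of homogeneous elements of $\Lf$. Hence
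\be\label{eq:trace-v}
\tr_{V_m}\!\big(o(v)\big)=0 \qquad\text{for all } v\in\Lf\,U(\Lf)\one \ .
\ee

\subsubsection*{A null current has no background charge:}

Let $J\in\rf$ and $\beta=\frac12\chi(J)$. The weight zero component of $\tilde J$ is $\frac12L_1J$, and so $\tilde J\in\beta\one+\nf$. It follows that $\tilde J[-1]^n\one\in\beta^n\one+\Lf\,U(\Lf)\one$. By \eqref{eq:trace-v},
\be\label{eq:ZJ}
Z\big(J_{(-1)}^{\,n}\one\big)=\beta^n\,Z(\one) \qquad\text{for all } n\ge0 \ .
\ee

By assumption \eqref{eq:finite}, there are finitely many homogeneous vectors $w_1,\dots,w_r$ which span $V$ together with the vectors $a_{(0)}b$ and $a_{(-2)}b$. Let $n_i$ be the weight of $w_i$. Write $\mathcal M_j\subset\Cb[[q]]$ for the space of modular forms of weight $j$ for $SL(2,\Zb)$, and put
\be
S_n=\sum_{i=1}^r\mathcal M_{n-n_i}\,Z(w_i)~\subset~\Cb(\!(q)\!) \ .
\ee
Then $\mathcal M_jS_n\subset S_{n+j}$, and $\dim S_n$ grows at most linearly in $n$. Induction on $n$, starting below $m_0$ and using \eqref{eq:zhu}, shows that $Z(V_n)\subset S_n$.

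Suppose that $\beta\neq0$. By \eqref{eq:ZJ}, the non-zero series $Z(\one)$ then lies in $S_n$ for every $n\ge0$. Consequently,
\be
(\mathcal M_0+\mathcal M_1+\dots+\mathcal M_n)\,Z(\one)~\subset~S_n \ .
\ee
Modular forms of different weights are linearly independent as power series. The dimension of the left hand side is therefore $\sum_{j\le n}\dim\mathcal M_j$, which grows quadratically in $n$. This is a contradiction, and so $\chi(J)=0$. \qed

\end{document}
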